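# Counting Triangulations of Convex 3-Polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of triangulations of a convex polygon depends only on how many vertices it has. For a convex polytope in $\mathbb R^3$, it also depends on where the vertices lie. We show that computing this number is #P-complete, even for simplicial polytopes whose vertices are in general position. The reduction is from #bipartite independent set, and it gives #P-completeness for convex polytopes of every fixed dimension $d\ge 3$.

## 1 Introduction

Given a convex polytope in $\mathbb R^3$, in how many ways can we cut it into tetrahedra that meet face to face and use no new vertices? One dimension lower, the answer is a Catalan number.

Counting triangulations has received the most attention in the plane, where exponential and subexponential algorithms are known for point sets [1, 12]. Eppstein [7] proved that counting the triangulations of a polygon with holes is #P-complete. Chambers, Ophelders, Schenfisch, and Sollberger [3] proved #P-hardness for point sets in which each vertex has a prescribed number of neighbors in each cardinal direction. Both results rely on extra structure in the input, holes or degrees, to rule out unwanted edges.

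In three dimensions, Below, De Loera, and Richter-Gebert [2] showed that finding a smallest triangulation of a convex polytope is NP-hard. Dorfer [6] recently proved NP-completeness of the related flip distance problem for convex polygons. Neither result concerns the total number of triangulations. In practice, that number is obtained by enumeration [9, 14], which is a substantial computation already for small cyclic polytopes [10]. To our knowledge, neither a polynomial-time algorithm nor a hardness proof was known for counting the triangulations of convex polytopes in any fixed dimension $d\geq3$.

We show that this problem is #P-complete under Turing reductions for $d=3$, even if no four vertices are coplanar. The main obstacle is that all vertices of a convex polytope see each other, so no edge can be forbidden outright. We therefore attach a long convex chain that makes almost all triangulations contain one prescribed surface. The triangulations of the nonconvex region under this surface correspond to families of horizontal and vertical segments that may cross but may not touch, and we show that counting such families is #P-hard.

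We use several existing techniques. Recovering a count by rounding, after making the intended triangulations dominate, is the strategy of Eppstein [7]. Lemma 12 uses the encoding of independent sets by crossing two-state gadgets from [3, 7], with gadgets that preserve prescribed counts as in [3]. We also use polynomial interpolation [16], Lawson's flip algorithm [11], and the interpretation of flips as tetrahedra [15]. The description of links in Lemma 8 is an instance of the Cayley trick [8].

## 2 Preliminaries

Let $P$ be a convex 3-polytope, given by its set $V$ of rational vertices. A *triangulation* of $P$ is a set of nondegenerate tetrahedra with vertices in $V$ whose union is $P$, any two of which meet in a common, possibly empty, face. We write $t(P)$ for the number of triangulations, and call the problem of computing it *#3-polytope triangulation*.

A point is *generic* if it lies on no plane spanned by $V$. We use the following standard characterization; see [4] and [5, Section 4.5].

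**Property 1.** *A set $T$ of nondegenerate tetrahedra with vertices in $V$ is a triangulation of $P$ if and only if both of the following hold.*

- *(T1) Each triangular face of a member of $T$ either lies in $\partial P$, or is a face of exactly two members of $T$, which lie on opposite sides of it.*
- *(T2) Some generic point of $P$ lies in exactly one member of $T$.*

The tetrahedra of a triangulation that contain an edge $e$ are arranged in rotational order around $e$. Their edges opposite to $e$ form the *link* of $e$, which is a path if $e\subset\partial P$ and a cycle otherwise.

We use west and east for the $x$-direction, south and north for the $y$-direction, and below and above for the $z$-direction. A *polygon* is always strictly convex, and we identify it with its vertex set. Assigning a height to each vertex *lifts* a polygon $S$, and every triangle on $S$, to $\mathbb R^3$. The heights are *generic* if no four lifted vertices are coplanar. A *floor triangle* is a lifted triangle whose plane lies below all other lifted vertices. The floor triangles form the lower convex hull, which we call the *floor*.

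**Definition 2 (Filling).** Let $S$ be a polygon with generic heights, and let $L$ be a triangulation of $S$. Let $F$ be a set of tetrahedra on the lifted vertices. For a triangle $\tau$, let $\operatorname{up}(\tau)$ and $\operatorname{down}(\tau)$ count the members of $F$ that have $\tau$ as a face and lie above or below its plane, respectively. We call $F$ a *filling* of $L$ if every triangle $\tau$ that is not a floor triangle satisfies
$$\operatorname{up}(\tau)+[\tau\in L]=\operatorname{down}(\tau)\le 1 .$$
Here $[\tau\in L]$ is $1$ if $\tau\in L$ and $0$ otherwise. We write $f_S(L)$ for the number of fillings of $L$.

**Lemma 3.** *The tetrahedra of a filling of $L$ have disjoint interiors. Their union is the closure of the region strictly between the floor and the lift of $L$.*

*Proof.* Descend along a generic vertical line. When we cross a non-floor triangle $\tau$, the number of tetrahedra containing the current point increases by $\operatorname{down}(\tau)-\operatorname{up}(\tau)=[\tau\in L]$. This number is therefore zero above $L$, and one between $L$ and the floor. ∎

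**Corollary 4.** *Suppose that flipping a diagonal turns $L$ into $L'$ and raises the lifted surface. Adding the tetrahedron spanned by the two diagonals to a filling of $L$ gives a filling of $L'$.*

*Proof.* For the two old triangles, $\operatorname{up}$ increases by one and $[\tau\in L]$ decreases by one. By Lemma 3, the two new triangles were not faces of the old filling. They now lie in $L'$ and have $\operatorname{up}=0$ and $\operatorname{down}=1$. ∎

Our coordinates are polynomials in small parameters, which we fix one at a time. The numbers $t(P)$ and $f_S(L)$ depend only on the signs of polynomially many orientation determinants. These signs are constant for all parameter values in some interval $(0,\varepsilon_0]$, and a suitable rational $\varepsilon_0$ can be computed in polynomial time; see for example [2, Lemma 1.4]. Taking a parameter "sufficiently small" is thus a polynomial-time step.

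## 3 Forcing a Zigzag

In this section, we reduce counting the fillings of a zigzag triangulation to #3-polytope triangulation.

Let $S$ and $K$ be polygons with generic heights $h_S$ and $h_K$. Assume that no segment spanned by $S$ is parallel to a segment spanned by $K$. For $\delta\ge0$, define
$$P_\delta=\operatorname{conv}\big(\{(w,\delta h_S(w)):w\in S\}\cup\{(k,1-\delta h_K(k)):k\in K\}\big).$$
The polygons $S$ and $K$ are parallel facets of $P_0$. A triangulation $U$ of $P_0$ induces triangulations $U_S$ and $U_K$ of these facets.

**Lemma 5 (Three Layers).** *For sufficiently small $\delta>0$, all the defining points are vertices of $P_\delta$, no four of them are coplanar, and*
$$t(P_\delta)=\sum_U f_S(U_S)\,f_K(U_K),$$
*where $U$ ranges over the triangulations of $P_0$.*

*Proof.* All the points are vertices of $P_0$, so they remain vertices for small $\delta$. Call a simplex *mixed* if it has vertices in both $S$ and $K$. Mixed tetrahedra are nondegenerate at $\delta=0$ and keep their orientation for small $\delta$. The other tetrahedra are nondegenerate for $\delta>0$, since the heights are generic.

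Let $T$ be a set of tetrahedra on the vertices of $P_\delta$, and let $U$ be its set of mixed tetrahedra, viewed in $P_0$. A mixed triangle is a face of mixed tetrahedra only, and every other vertex lies on the same side of it in $P_0$ as in $P_\delta$. The other triangles lie in $\partial P_0$. Hence $U$ satisfies (T1) if and only if $T$ satisfies (T1) at all mixed triangles.

Fix a generic point of $P_0$ at height $1/2$. For small $\delta$, it remains generic, lies in the same mixed tetrahedra, and lies in no other tetrahedron. So $T$ covers it exactly once if and only if $U$ does. In particular, if $T$ is a triangulation, then so is $U$.

Now assume that $U$ is a triangulation. Then $T$ is a triangulation if and only if (T1) holds at the triangles on $S$ and on $K$. A triangle $\tau$ on $S$ has all of $K$ above its plane, so it lies in $\partial P_\delta$ exactly when it is a floor triangle. It is a face of exactly $[\tau\in U_S]$ mixed tetrahedra, and these lie above it. Thus (T1) holds at all triangles on $S$ if and only if the tetrahedra of $T$ on $S$ form a filling of $U_S$. The same argument applies to $K$ with the vertical direction reversed. ∎

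**Definition 6 (Zigzag).** Let $N\ge4$ be even. A *zigzag polygon* has vertices $w_i=(i-1,y_i)$ with $0\le y_i\le1$, in counterclockwise order $w_1,w_3,\dots,w_{N-1},w_N,w_{N-2},\dots,w_2$. Its *zigzag* $Z$ is the triangulation with triangles $w_{i-1}w_iw_{i+1}$ for $1<i<N$.

For the rest of this section, $S$ is a zigzag polygon. We choose $K$ so that the terms with $U_S=Z$ dominate the sum in Lemma 5.

**Construction 7 (Forcing Polygon).** Let $m=200N^5(4N)^{12}$. The polygon $K$ has vertices $k_t=(-t^2/(4m),\,t)$ for $0\le t\le m$. The height of $k_t$ is $1+\eta^{t+1}$ for even $t$ and $\eta^{t+1}$ for odd $t$, where $\eta>0$ is sufficiently small.

These heights are generic. Each segment spanned by $K$ has direction $(-\theta,1)$ with $0<\theta<1/2$, and each segment spanned by $S$ has direction $(1,\kappa)$ with $|\kappa|\le1$. For all such $\theta$ and $\kappa$,
$$x+\theta y\ \text{ strictly increases along } w_1,\dots,w_N,\qquad y-\kappa x\ \text{ strictly increases along } k_0,\dots,k_m. \tag{1}$$
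In particular, Lemma 5 applies.

We view a triangulation $M$ of $K$ as a binary tree of triangles, rooted at the triangle on $k_0k_m$. Each diagonal has the parent triangle to its west and the child to its east. An *$\ell$-labeling* of $M$ gives each triangle a label in $\{1,\dots,\ell\}$, so that labels weakly increase from parent to child. Let $A_\ell$ be the number of triples $(M,F,\lambda)$, where $F$ is a filling of $M$ and $\lambda$ is an $\ell$-labeling of $M$. Define
$$W_{\rm good}=\sum_{U:\,U_S=Z}f_K(U_K),\qquad W_{\rm bad}=\sum_{U:\,U_S\ne Z}f_K(U_K).$$

**Lemma 8 (A Missing Edge Costs a Label).** *We have $W_{\rm good}\ge A_N$ and $W_{\rm bad}\le(4m+4)^N A_{N-1}$.*

*Proof.* Consider an $N$-labeling of a triangulation $M$ of $K$. For an edge $e$ of $M$, let $\lambda^-(e)$ be the label to its west, or $1$ if there is no triangle there. Let $\lambda^+(e)$ be the label to its east, or $N$ if there is none. For $1\le i<N$, the edges with $\lambda^-(e)\le i<\lambda^+(e)$ separate the labels at most $i$ from the larger labels. They form a path $\Gamma_i$ from $k_0$ to $k_m$ with increasing indices.

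For the first inequality, take the following tetrahedra in $P_0$:

- each triangle of $M$ with label $i$, joined to $w_i$;
- each edge of $\Gamma_i$, joined to $w_iw_{i+1}$;
- each triangle $w_{i-1}w_iw_{i+1}$, joined to $k_0$ if $i$ is even and to $k_m$ if $i$ is odd.

By (1), the tetrahedra around any edge of $M$ or $Z$ follow one another in rotational order, starting and ending on $\partial P_0$. Every mixed triangular face contains exactly one such edge, so (T1) holds. Condition (T2) holds just below an interior point of a triangle of $M$. We obtain a triangulation $U$ with $U_S=Z$ and $U_K=M$, and distinct labelings give distinct triangulations. Hence $W_{\rm good}\ge A_N$.

For the second inequality, let $U$ be any triangulation of $P_0$. The *apex* of a triangle of $U_S$ or $U_K$ is the fourth vertex of its tetrahedron. Label each triangle of $U_K$ by the index of its apex. By (1), the vertices of $S$ in the link of an edge $e$ of $U_K$ form a path with increasing indices, from $w_{\lambda^-(e)}$ to $w_{\lambda^+(e)}$. The labels therefore form an $N$-labeling.

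Likewise, the vertices of $K$ in the link of an edge $g=w_iw_j$ of $U_S$, with $i<j$, form a path with increasing indices. It starts at the apex of the triangle south of $g$, or at $k_0$ if there is none. It ends at the apex of the triangle north of $g$, or at $k_m$ if there is none. Every edge of this path has $g$ in its link, and so lies in $\Gamma_i$. The path is thus determined by $\Gamma_i$ and its two endpoints.

It follows that $U$ is determined by the labeled triangulation $U_K$, together with $U_S$ and the apexes of its triangles. There are at most $4^N(m+1)^N$ choices for $U_S$ and these apexes.

Fix one such choice with $U_S\ne Z$. Some segment $w_iw_{i+1}$ is then crossed by an edge $g=w_pw_q$ of $U_S$ with $p<i$ and $i+1<q$. Let $k_s$ be the apex of a triangle at $g$. Assume that $w_i$ lies south of $g$ and $w_{i+1}$ lies north of it; the other case is symmetric.

For $t>s$, statement (1) gives some $\mu>0$ for which $v=w_i+\mu(k_t-k_s)$ is interior to $g$. The point
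$$\frac{w_i+\mu k_t}{1+\mu}=\frac{v+\mu k_s}{1+\mu}$$
of $P_0$ is relatively interior both to the segment $w_ik_t$ and to the triangle $w_pw_qk_s$. So $w_ik_t$ is not an edge of $U$. Triangles with label $i$ therefore use only $k_0,\dots,k_s$. Symmetrically, triangles with label $i+1$ use only $k_s,\dots,k_m$.

Consequently, merging the labels $i$ and $i+1$ loses no information. After renumbering, it gives an $(N-1)$-labeling of $U_K$, so our fixed choice contributes at most $A_{N-1}$ to $W_{\rm bad}$. ∎

**Lemma 9 (The Value of a Label).** *We have $A_N\ge 2^{N^5}A_{N-1}$.*

*Proof.* Let $(M,F,\lambda)$ be counted by $A_{N-1}$. The *star* of a vertex is the union of its triangles in $M$. There are $m-1$ triangles and $m/2$ vertices of odd index, so at least $m/4$ of these vertices have a star with at most 12 triangles. Each such star shares a triangle with at most 24 others. We can thus fix at least $m/100$ of these stars, no two sharing a triangle.

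Choose any $j=N^5$ of them. Inside each chosen star, say that of $k_t$, flip diagonals according to a fixed rule for as long as some flip raises the lifted surface. Extend $F$ at each flip using Corollary 4.

At the end, the surface over the star is concave, so it lies weakly above the lifted segment $k_{t-1}k_{t+1}$. By the choice of heights, every diagonal from $k_t$ passes strictly below this segment. Hence $k_{t-1}k_tk_{t+1}$ is now a triangle, and it is a leaf of the tree. Give it the label $N$, and give the other triangles of the retriangulated star the smallest old label in that star. The result is a triple counted by $A_N$.

Each initial triple admits at least $(m/(100j))^j=2^j(4N)^{12j}$ choices. Conversely, a resulting triple reveals the $j$ chosen vertices through its triangles with label $N$. Each chosen star is a connected set of at most 12 triangles containing the corresponding leaf, which leaves at most $4^{12}$ possibilities. The star determines its old triangulation and the added tetrahedra, and there are at most $N^{12}$ possibilities for its old labels. So each result arises at most $(4N)^{12j}$ times. ∎

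**Corollary 10.** *Let $h$ and $h'$ be generic heights on the same zigzag polygon. Suppose that $Z$ has $f$ fillings under $h$ and exactly one filling under $h'$. Let $P$ and $P'$ be the corresponding polytopes of Lemma 5, with $K$ as in Construction 7. Then $f$ is the integer nearest to $t(P)/t(P')$.*

*Proof.* The floor of $K$ has the empty filling, so $W_{\rm good}\geq A_N>0$. As $N\ge4$, Lemmas 8 and 9 give
$$W_{\rm bad}/W_{\rm good}\le(4m+4)^N2^{-N^5}\le2^{-N^4-2}.$$
A triangulation of $S$ has at most $B=2^{\binom N4}$ fillings. By Lemma 5, we have $t(P)=fW_{\rm good}+E$ and $t(P')=W_{\rm good}+E'$, where $0\le E,E'\le BW_{\rm bad}$. Thus
$$\left|\frac{t(P)}{t(P')}-f\right|=\frac{|E-fE'|}{t(P')}\le B^2\,\frac{W_{\rm bad}}{W_{\rm good}}\le\frac14. \qquad ∎$$

## 4 #P-Hardness of a Segment Problem

We now introduce the problem that the fillings of a zigzag will encode.

**Definition 11 (Boards and Selections).** A *board* consists of a positive integer $n$ in unary and two sets $I,J\subseteq\{1,\dots,n-1\}$, neither of which contains two consecutive integers. Each *column* $i\in I$ has a *root* $\rho_i\in\{1,\dots,n\}$, and each *row* $j\in J$ has a root $\sigma_j\in\{1,\dots,n\}$. A *selection* consists of segments with integer endpoints:

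- for each $i\in I$, at most one segment $\{i\}\times[s,t]$ with $0\le s<\rho_i\le t\le n-i$;
- for each $j\in J$, at most one segment $[s,t]\times\{j\}$ with $0\le s<\sigma_j\le t\le n-j$.

A selection is *proper* if every common point of two of its segments is interior to both.

The problem *#proper selection* asks for the number of proper selections of a board. To prove it hard, we first consider a signed sum. Write $[r]=\{1,\dots,r\}$. For a function $\pi\colon[r]\to[c]$, let
$$H_\pi(u,v)=|\{u'\le u:\pi(u')\le v\}|.$$
A *test* is a triple of integers $(u,v,\gamma)$ with $u\in[r]$ and $v\in[c-1]$. Given $r$, $c$, and a list of tests $(u_\ell,v_\ell,\gamma_\ell)$ for $\ell\in[e]$, all in unary, define
$$\Phi=\sum_{\pi\colon[r]\to[c]}\ \prod_{\ell=1}^e\big(\gamma_\ell-H_\pi(u_\ell,v_\ell)\big).$$

**Lemma 12.** *Computing $\Phi$ is #P-hard.*

*Proof.* Counting the independent sets of a bipartite graph is #P-complete [13]. Consider such a graph, with vertices $\alpha\in[p]$ on one side and $\beta\in[q]$ on the other. Put $r=q+2p$, $c=2q+2$, and $\bar\alpha=q+2\alpha-1$. Define $\pi_0$ by
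$$\pi_0(\beta)=2\beta+1,\qquad \pi_0(\bar\alpha)=c,\qquad \pi_0(\bar\alpha+1)=1 .$$
To *switch* $\beta$ is to change the value at $\beta$ to $2\beta$. To switch $\alpha$ is to exchange the values at $\bar\alpha$ and $\bar\alpha+1$.

Call a pair $(u,v)\in[r]\times[c-1]$ *fixed* if $v$ is odd and $u$ is not of the form $\bar\alpha$. We claim that $\pi$ arises from $\pi_0$ by switching a set of vertices if and only if $H_\pi=H_{\pi_0}$ at all fixed pairs.

Switching $\beta$ changes $H$ only where $v=2\beta$, and switching $\alpha$ changes it only where $u=\bar\alpha$. This proves one direction. Conversely, assume equality at all fixed pairs, and note that it holds trivially for $u=0$. Subtracting the equalities for $u=\beta-1$ from those for $u=\beta$ shows that $2\beta-1<\pi(\beta)\le2\beta+1$. Subtracting those for $u=\bar\alpha-1$ from those for $u=\bar\alpha+1$ shows that exactly one of $\pi(\bar\alpha)$ and $\pi(\bar\alpha+1)$ is at most $1$, and exactly one is at most $c-1$. These two values are therefore $1$ and $c$, which proves the claim.

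For each fixed pair $(u,v)$, include the tests $(u,v,\gamma)$ for all $\gamma\in\{0,\dots,r\}\setminus\{H_{\pi_0}(u,v)\}$. The product of all their factors is a known nonzero constant if $\pi$ arises by switching, and is zero otherwise.

If $\pi$ arises by switching, then $\Delta=H_\pi(\bar\alpha,2\beta)-H_{\pi_0}(\bar\alpha,2\beta)$ is the number of switched vertices among $\alpha$ and $\beta$. For each edge $\alpha\beta$, include two tests at $(\bar\alpha,2\beta)$, with $\gamma=H_{\pi_0}(\bar\alpha,2\beta)-1$ and $\gamma=H_{\pi_0}(\bar\alpha,2\beta)+2$. They contribute $(-1-\Delta)(2-\Delta)$, which is $-2$ for $\Delta\in\{0,1\}$ and $0$ for $\Delta=2$. So $\Phi$ is a known nonzero multiple of the number of independent sets. ∎

**Lemma 13.** *#proper selection is #P-hard.*

*Proof.* We compute $\Phi$ by interpolation. Let $\mu=1+\max_\ell|\gamma_\ell|$. For integers $\xi>2e+2$, $\zeta>2\mu$, and $n>c\xi+(r+1)\zeta$, define a board of size $n$ with

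- a row $u\zeta-\mu$ with root $c\xi$, for each $u\in[r]$;
- a column $v_\ell\xi+2\ell$ with root $u_\ell\zeta+\gamma_\ell$, for each $\ell\in[e]$.

All columns are smaller than $c\xi$. The rows smaller than the root of the $\ell$th column are exactly the first $u_\ell$ rows.

Call $s$ the *near end* and $t$ the *far end* of a segment in Definition 11. We split the range of each end into *runs*. Each position of a perpendicular row or column is a run of its own, and the remaining positions form maximal intervals. For near ends of horizontal segments, we also cut just before each multiple of $\xi$. The size of each run is an affine function of $(n,\xi,\zeta)$, and the order of the runs does not depend on these parameters.

Whether a selection is proper depends only on which segments are present and which runs contain their ends. The number of proper selections is therefore a fixed sum of products of run sizes. It is a polynomial $Q(n,\xi,\zeta)$ of degree at most $2(e+r)$. We obtain its coefficients by querying a polynomial-size product grid of admissible parameters.

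The only runs whose size depends on $n$ are the last runs of far ends, and there $n$ has coefficient one. So the coefficient of $n^{e+r}$ counts the proper placements of the near ends, given that every segment is present and extends past all perpendicular rows or columns.

Among the runs of near ends, only those of horizontal segments depend on $\xi$. For each $g\in[c]$, the last run in $[(g-1)\xi,g\xi)$ has size $\xi$ minus a constant, and the others have constant size. To obtain a factor $\xi^r$, the segment in the $u$th row must start in one of these long runs, for every $u$. Let $\pi(u)$ be the index $g$ of this run.

The segment in the $u$th row then passes through the $\ell$th column if and only if $\pi(u)\le v_\ell$. The only remaining condition is that no vertical segment starts on a horizontal one. This excludes $H_\pi(u_\ell,v_\ell)$ of the $u_\ell\zeta+\gamma_\ell$ possible near ends in the $\ell$th column. Hence the coefficient of $n^{e+r}\xi^r$ in $Q$ is
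$$\sum_{\pi}\prod_{\ell=1}^e\big(u_\ell\zeta+\gamma_\ell-H_\pi(u_\ell,v_\ell)\big).$$
The constant term of this polynomial in $\zeta$ is $\Phi$. ∎

## 5 Boards to Lifted Polygons

Fix a board. In this section, we construct a zigzag polygon with generic heights, and map the proper selections injectively to fillings of its zigzag. In Section 6, we show that there are no other fillings.

### 5.1 Constructing the Heights

For a sequence $\varphi$, write $\Delta^2\varphi(i)=\varphi(i-1)-2\varphi(i)+\varphi(i+1)$. We begin with a degenerate configuration.

**Construction 14 (Limit Configuration).** Let $\varphi(0)=0$ and $\varphi(1)=1$. For $0<i<n$, let $\Delta^2\varphi(i)$ be $0$ if $i\in I$ and $1$ otherwise. Define $\psi$ from $J$ in the same way. For $0\le i,j\le n$, put
$$a_i^0=(2i,\,0,\,\varphi(i)),\qquad b_j^0=(2(n-j)+1,\,1,\,\psi(j)).$$

Both $\varphi$ and $\psi$ are convex and strictly increasing. Three of the points $a^0_p$ are collinear exactly when they are $a^0_{i-1},a^0_i,a^0_{i+1}$ with $i\in I$. The half-turn $(x,y)\mapsto(2n+1-x,1-y)$ exchanges the roles of the two chains. Every definition and statement about the $a$-chain thus has a counterpart for the $b$-chain, which we leave implicit.

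For $i\in I$, let $z=\ell_i(x)$ describe the line through $a^0_{i-1},a^0_i,a^0_{i+1}$. The projection
$$(x,y,z)\mapsto(y,\,z-\ell_i(x)) \tag{2}$$
sends this line to the origin and sends $b_j^0$ to a point $(1,\omega_i(j))$. Since $\ell_i$ and $\psi$ are increasing, $\omega_i(j)$ strictly increases with $j$. Let $\omega_i^*$ be the average of $\omega_i(\rho_i-1)$ and $\omega_i(\rho_i)$.

**Construction 15 (Lifted Polygon).** Let $\tilde\varphi(0)=\tilde\varphi(1)=0$, and let $\Delta^2\tilde\varphi(i)$ be $2\omega_i^*$ if $i\in I$ and $0$ otherwise. Define $\tilde\psi$ symmetrically. For sufficiently small $\varepsilon>0$, put
$$a_i=a_i^0+\varepsilon\,(0,\,i^2,\,\tilde\varphi(i)),\qquad b_j=b_j^0+\varepsilon\,(0,\,-j^2,\,\tilde\psi(j)).$$
Finally, for each $t\geq1$, add $\varepsilon^{2t+2}$ to the height of the $t$th point in order of $x$-coordinate.

The points $a_0,b_n,a_1,b_{n-1},\dots,a_n,b_0$ project to the vertices $w_1,\dots,w_N$ of a zigzag polygon with $N=2n+2$. This polygon depends only on $n$ and $\varepsilon$. Its zigzag $Z$ consists of the triangles $a_{i-1}a_ib_{n+1-i}$ and their counterparts. Its edges between the chains are the $a_ib_j$ with $i+j\in\{n,n+1\}$.

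The heights are generic. Indeed, each projected triangle has an area that is a nonzero polynomial of degree at most one in $\varepsilon$. In the orientation determinant of four points, the term coming from the largest power $\varepsilon^{2t+2}$ therefore cannot cancel.

For $i\in I$, we call $a_{i-1}a_{i+1}$ a *chord*.

**Lemma 16 (Views Along a Column).** *Let $i\in I$. Around each side of the triangle $a_{i-1}a_ia_{i+1}$, the points $b_0,\dots,b_n$ appear in this order from below to above, within an angle smaller than $180^\circ$. Moreover:*

1. *Around the chord, $a_i$ appears opposite to a direction strictly between $b_{\rho_i-1}$ and $b_{\rho_i}$.*
2. *Around each of the other two sides, the third vertex of the triangle appears strictly between $b_{\rho_i-1}$ and $b_{\rho_i}$.*

*Proof.* As $\varepsilon\to0$, the lines through the three sides converge to the line along which (2) projects. This gives the order of the $b_j$. Let $d=a_{i-1}-2a_i+a_{i+1}$. Then $d/(2\varepsilon)$ converges to $(0,1,\omega_i^*)$, which projects strictly between the images of $b^0_{\rho_i-1}$ and $b^0_{\rho_i}$. The point $a_i$ is the midpoint of the chord minus $d/2$. For each of the other two sides, the third vertex is a point on the line through that side plus $d$. ∎

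**Lemma 17.** *The floor triangles are $a_{i-1}a_ib_0$ and $b_{i-1}b_ia_0$ for $1\le i\le n$.*

*Proof.* In the limit configuration, every other point lies strictly above the plane of $a_{i-1}a_ib_0$, except possibly for one point collinear with $a_{i-1}$ and $a_i$. For small $\varepsilon>0$, Lemma 16(2) places that point above the plane as well. So all the listed triangles are floor triangles. They triangulate the polygon, so there are no others. ∎

### 5.2 Mapping Proper Selections to Fillings

The *staircase* $D$ is the union of the unit squares $[i-1,i]\times[j-1,j]$ with $i,j\ge1$ and $i+j\le n+1$.

**Definition 18 (Boxes and Fins).** Let $[p,q]\times[s,t]\subseteq D$ be a rectangle with integer corners. Suppose that each of $a_pa_q$ and $b_sb_t$ either joins consecutive points of its chain or is a chord. We call the tetrahedron $a_pa_qb_sb_t$ a *box*, and we also use this name for its rectangle. A *fin* is a tetrahedron $a_{i-1}a_ia_{i+1}b_j$ with $i\in I$, or its counterpart.

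Given a proper selection $X$, erase from the unit grid on $D$ all edges that lie on segments of $X$. These edges are interior edges of the grid. Since no two rows or columns are consecutive, each square loses at most one vertical and one horizontal side. If it loses both, then properness implies that all four edges at their common corner are erased. The remaining edges therefore partition $D$ into boxes.

Let $F(X)$ consist of these boxes and two fins for each segment of $X$. For a segment $\{i\}\times[s,t]$, the fins join $a_{i-1}a_ia_{i+1}$ to $b_s$ and to $b_t$. Horizontal segments are treated symmetrically.

**Lemma 19.** *The map $X\mapsto F(X)$ is an injection from proper selections to fillings of $Z$.*

*Proof.* The fins determine $X$, so it remains to check Definition 2. By symmetry, we consider only triangles with at least two vertices on the $a$-chain. Note that a box $a_pa_qb_sb_t$ with $s<t$ lies above its face $a_pa_qb_s$ and below its face $a_pa_qb_t$.

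First, consider the triangles containing a chord $a_{i-1}a_{i+1}$. They are not in $Z$, and they occur in $F(X)$ only if $X$ has a segment $\{i\}\times[s,t]$. In that case, the chord lies in two fins and in the boxes that partition $[i-1,i+1]\times[s,t]$. Since $s<\rho_i\le t$, Lemma 16(1) shows that these tetrahedra wind once around the chord. Each of their faces through the chord thus has exactly one tetrahedron on each side.

Every other relevant triangle has the form $a_{p-1}a_pb_j$, where $[p-1,p]\times\{j\}$ is a grid edge of $D$ that was not erased. If this edge lies between two boxes of width two, then the triangle belongs neither to $Z$ nor to a tetrahedron of $F(X)$.

Otherwise, each box adjacent to the edge accounts for exactly one tetrahedron with this face. That tetrahedron is the box itself if the box has width one, and the fin at the end of the segment if it has width two. It lies above the triangle if the edge is on the bottom side of the box, and below the triangle if the edge is on the top side. For fins, this follows from Lemma 16(2) and $s<\rho_i\le t$.

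Interior grid edges thus have $\operatorname{up}=\operatorname{down}=1$. Edges with no square beneath them have $j=0$ and give floor triangles. Edges with no square over them have $\operatorname{up}=0$ and $\operatorname{down}=1$, and they give exactly the triangles $a_{p-1}a_pb_{n+1-p}$ of $Z$. ∎

## 6 Mapping Proper Selections to Fillings: Surjectivity

Let $F$ be an arbitrary filling of $Z$. We first determine which tetrahedra it can use, and then how they fit together.

**Lemma 20.** *Every tetrahedron of $F$ is a box or a fin.*

*Proof.* By Lemma 3, no edge of $F$ passes above an edge of $Z$.

Suppose that $q\ge p+2$ and $a_pa_q$ is not a chord. Then $a^0_{p+1}$ lies strictly below $a^0_pa^0_q$. In projection, $a_pa_q$ crosses the edge $a_{p+1}b_{n-p}$ of $Z$, at a point that tends to the projection of $a^0_{p+1}$ as $\varepsilon\to0$. So $a_pa_q$ passes above that edge and cannot be used.

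Next, suppose that $i+j\ge n+2$. In projection, $a_ib_j$ crosses the edge $a_{i-1}b_{n+1-i}$ of $Z$, since both indices of the latter are smaller. In the limit configuration, $a_ib_j$ has the greater height at every value of $y$. It therefore passes above that edge for small $\varepsilon$, and cannot be used either.

Thus a tetrahedron of $F$ has at most three vertices on each chain. If it has three on one chain, it is a fin. If it has two on each, it is a box. ∎

**Lemma 21.** *The boxes of $F$ partition $D$.*

*Proof.* Extend $a^0_u$ and $b^0_v$ piecewise linearly to real $u,v\in[0,n]$, and let $m(u,v)$ be the midpoint of $a^0_ub^0_v$. Its $x$-coordinate is $u-v+n+\frac12$, and its height strictly increases in both $u$ and $v$. Hence $m$ is injective, and increasing $u$ and $v$ by the same amount moves $m(u,v)$ vertically upward.

In the limit configuration, consider the plane $y=1/2$. Each box meets this plane in the image of its rectangle under $m$. Each fin meets it in the image of part of a grid line. The triangles of Lemma 17 meet it in the image of the two sides of $D$ on the coordinate axes, and $Z$ meets it in the image of the rest of $\partial D$.

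The image of the center of a square of $D$ therefore lies strictly between the floor and $Z$. It is interior to every box that contains the square, and it lies outside all other boxes and all fins. These properties persist for small $\varepsilon$. By Lemmas 3 and 20, exactly one box of $F$ contains the square. ∎

**Lemma 22.** *There is a proper selection $X$ with $F=F(X)$.*

*Proof.* Suppose that $F$ uses the chord $a_{i-1}a_{i+1}$. No triangle through this chord belongs to $Z$ or to the floor. Each face of $F$ through the chord therefore has one tetrahedron on each side. By Lemma 3, these tetrahedra wind exactly once around the chord.

By Lemma 20, their other vertices are among $a_i,b_0,\dots,b_n$. The $b_j$ span an angle smaller than $180^\circ$, so the link of the chord is a cycle $a_i,b_s,\dots,b_t$, in which the indices of the $b_j$ increase. All dihedral angles are smaller than $180^\circ$, so Lemma 16(1) gives $s<\rho_i\le t$. The boxes through the chord partition $[i-1,i+1]\times[s,t]\subseteq D$, and hence $t\le n-i$. The fins through the chord are those with vertices $b_s$ and $b_t$.

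Put the segment $\{i\}\times[s,t]$ into $X$, and do the same for every used chord of either chain. The grid edges on segments of $X$ are then exactly the grid edges that pass through the interior of a box of $F$.

Suppose that two segments of $X$ meet at $(i,j)$. Then a vertical and a horizontal grid edge at $(i,j)$ both pass through the interior of a box. They are sides of a common square, so by Lemma 21 they lie in the same box. This box must be $[i-1,i+1]\times[j-1,j+1]$, so $(i,j)$ is interior to both segments. Thus $X$ is proper, and $F$ has the same boxes and fins as $F(X)$. ∎

Lemmas 19 and 22 show that the fillings of $Z$ are in bijection with the proper selections of the board. We can now combine the reductions.

**Theorem 23.** *#3-polytope triangulation is #P-complete under polynomial-time Turing reductions. This holds even for polytopes with no four coplanar vertices, which are in particular simplicial.*

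*Proof.* Whether a set of tetrahedra is a triangulation can be checked in polynomial time, so the problem is in #P.

Given a board, apply Construction 15 both to it and to the board with the same $n$ and $I=J=\emptyset$. Use one value of $\varepsilon$ that is sufficiently small for both. This gives two generic height functions on the same zigzag polygon. Under the first, the number of fillings of $Z$ is the number of proper selections of the given board. Under the second, it is one.

Corollary 10 now recovers the number of proper selections from the triangulation counts of two polytopes. Both polytopes are constructed in polynomial time, and by Lemma 5 neither has four coplanar vertices. The theorem follows from Lemma 13. ∎

**Corollary 24.** *For every fixed $d\ge3$, counting the triangulations of a convex $d$-polytope is #P-complete.*

*Proof.* Membership in #P follows as for $d=3$. The triangulations of a pyramid are exactly the cones over the triangulations of its base. Taking a pyramid $d-3$ times therefore preserves the count. ∎

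## 7 Discussion

For convex polytopes of fixed dimension, counting triangulations takes polynomial time up to dimension two and is #P-complete from dimension three on. Theorem 23 also implies #P-completeness for counting the triangulations of point sets in general position in $\mathbb R^3$, whether or not every point must be used. It does not address planar point sets, the case that Eppstein [7] asked about.

Our reduction uses exact interpolation, so it says nothing about approximate counting or sampling. Its coordinates have polynomial bit length, but may be exponentially large after clearing denominators. We do not know whether the problem remains hard for integer coordinates of polynomial magnitude, or for polytopes whose vertices lie in two parallel planes.
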